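\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\M}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}_n}

\title[The Sun--Pan identities]{A short proof of the Sun--Pan identities
for Bernoulli and Euler polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B68; Secondary 05A19, 05A40}

\begin{document}

\begin{abstract}
Sun and Pan showed that
\[ r\M stxy+s\M tryz+t\M rszx=0 \]
whenever $r+s+t=n$ is a positive integer and $x+y+z=1$, where
\[ \M stxy=\sum_{k=0}^n(-1)^k\binom sk\binom t{n-k}B_{n-k}(x)B_k(y). \]
They also found a companion identity involving Euler polynomials.
We obtain both results by applying one linear functional to
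\[ (e^c-e^a)+(e^a-e^b)+(e^b-e^c)=0, \]
multiplied by a suitable power series. The functional turns powers into
falling factorials, and the only property of it that we need takes one line
to check. The proof uses no difference equations, recurrences or binomial
summation formulas. The same argument gives the known extensions to any
number of factors.
\end{abstract}

\maketitle

\section{Introduction}

Write $\N$ for the set of nonnegative integers. For $r\in\C$ and $k\in\N$ put
$(r)_k=r(r-1)\cdots(r-k+1)$, with $(r)_0=1$, so that $\binom rk=(r)_k/k!$.
The Bernoulli polynomials $B_k(x)$ and the Euler polynomials $E_k(x)$ are
defined (cf.\ \cite[23.1.1]{AS}) by
\[
B(x,u):=\frac{ue^{xu}}{e^u-1}=\sum_{k=0}^\infty B_k(x)\frac{u^k}{k!},
\qquad
E(x,u):=\frac{2e^{xu}}{e^u+1}=\sum_{k=0}^\infty E_k(x)\frac{u^k}{k!}.
\]
Changing the sign of $u$ gives
\begin{equation}\label{refl}
B(x,-u)=\frac{ue^{(1-x)u}}{e^u-1}
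\quad\text{and}\quad
E(x,-u)=\frac{2e^{(1-x)u}}{e^u+1}.
\end{equation}
Nothing else about these polynomials will be used.

In 1978 H.~Miki \cite{Mi} related an ordinary convolution of Bernoulli
numbers to a binomial one, and in 1997 Y.~Matiyasevich \cite{Ma} gave a
second formula of that kind. Z.~W.~Sun and H.~Pan derived both formulas,
along with many others, from the following result \cite[Theorem~1.1]{SP}.
The aim of this note is to prove it in a simple way.

\begin{theorem}[Sun and Pan]\label{main}
Suppose that $n$ is a positive integer and that $r,s,t,x,y,z$ are complex
numbers with $x+y+z=1$.

{\rm (i)} When $r+s+t=n-1$, we have
\begin{equation}\label{BE}
\begin{aligned}
&\sum_{k=0}^n(-1)^k\binom rk\binom s{n-k}B_k(x)E_{n-k}(z)\\
&\quad-(-1)^n\sum_{k=0}^n(-1)^k\binom rk\binom t{n-k}B_k(y)E_{n-k}(z)\\
&=\frac r2\sum_{l=0}^{n-1}(-1)^l\binom sl\binom t{n-1-l}E_l(y)E_{n-1-l}(x).
\end{aligned}
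\end{equation}

{\rm (ii)} When $r+s+t=n$, we have
\begin{equation}\label{BB}
r\M stxy+s\M tryz+t\M rszx=0,
\end{equation}
with the notation
\[
\M stxy:=\sum_{k=0}^n(-1)^k\binom sk\binom t{n-k}B_{n-k}(x)B_k(y).
\]
\end{theorem}

The proof in \cite{SP} applies the operators $f(x)\mapsto f(x+1)\pm f(x)$ to
one of the sums and transforms the outcome by a lemma on dual sequences,
which rests on the Chu--Vandermonde identity. It then inverts the operator,
and for part (ii) it also differentiates and shifts $n$.

A.~M.~Fu, H.~Pan and F.~Zhang \cite{FPZ} extended part (ii) to products of
$m$ Bernoulli polynomials. For $m=2$ their argument is the simplest earlier
proof of (ii) that we know, and it is the closest to ours. From an identity
of generating functions they extract a family of product formulas of
Carlitz's type. They then rewrite one term of \eqref{BB} as a combination of
the left-hand sides of these formulas, substitute, interchange the
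summations, and evaluate the inner sum by the Chu--Vandermonde identity.
Y.~Zhang, Z.~W.~Sun and H.~Pan \cite{ZSP} extended part (i) by the method of
\cite{SP}, and mentioned without details that generating functions can also
be used. W.~Y.~C.~Chen and L.~H.~Sun \cite{CS} treated both parts by means
of recurrences found with an extension of Zeilberger's algorithm (see
Remark~\ref{caution}).

Our proof has two steps. Each of the six sums in Theorem~\ref{main}, with
its outer factor, is by definition the value of a linear functional $L$ at
a product of generating functions in three variables $u,v,w$. First, the
condition on $r+s+t$ makes $L$ vanish on the multiples of $u+v+w$. Second,
the condition on $x+y+z$ makes the three products in each identity cancel
modulo $u+v+w$. Thus no sum has to be transformed or evaluated.

\begin{remark}
The second step is a form of the addition formula for the cotangent, and we
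claim no novelty for it. For part (ii) it is, after a change of variables,
the case $m=2$ of the generating function identity in \cite{FPZ}. Addition
formulas of this kind were applied to Miki's identity by M.~C.~Crabb
\cite{C} and D.~Zagier \cite{Z}, and generating functions in three variables
with sum zero occur in the reciprocity law of R.~R.~Hall, J.~C.~Wilson and
D.~Zagier \cite{HWZ}. Proving identities with linear functionals is the
umbral method of G.-C.~Rota \cite{R}. Our contribution is the use of the
first step (Lemma~\ref{key}), which replaces everything that follows the
generating function identity in \cite{FPZ} and serves equally well for
part (i).
\end{remark}

The argument is not tied to three variables, as the next result shows.

\begin{theorem}\label{many}
Let $m,n\in\N$ with $m\geq1$, and let $J$ be a subset of $\{0,\ldots,m\}$ of
even size. Let $r_0,\ldots,r_m,x_0,\ldots,x_m\in\C$ with $r_0+\cdots+r_m=n$.
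Put $x_{ij}=x_j-x_i$ for $j\leq i$ and $x_{ij}=x_j-x_i+1$ for $j>i$.
Let $P^{(j)}$ stand for $E$ if $j\in J$ and for $B$ otherwise. Set
$\sigma_i=(-1)^{|\{j\in J:\,j<i\}|}$ and
\[
S_i(N)=\sum\prod_{j\ne i}\binom{r_j}{k_j}P^{(j)}_{k_j}(x_{ij}),
\]
where the sum is over all $(k_j)_{j\ne i}\in\N^m$ with
$\sum_{j\neq i}k_j=N$. Then
\begin{equation}\label{multi}
\sum_{\substack{0\leq i\leq m\\ i\notin J}}\sigma_ir_iS_i(n)
+2\sum_{i\in J}\sigma_iS_i(n+1)=0.
\end{equation}
\end{theorem}

\begin{remark}
Take $x_0=1$. The case $J=\emptyset$ is the main theorem of \cite{FPZ}.
With $n-1$ in place of $n$, the cases $J=\{0,\ldots,m\}$ ($m$ odd) and
$J=\{1,\ldots,m\}$ ($m$ even) are the two parts of the main theorem of
\cite{ZSP}.
\end{remark}

Section 2 contains the whole proof of Theorem~\ref{main}. In Section 3 we
repeat the argument in $m+1$ variables to get Theorem~\ref{many}.

\section{Proof of Theorem \ref{main}}

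We work in the ring $\C[[u,v,w]]$ of formal power series, and write
$f\equiv g$ if $f-g$ is a multiple of $u+v+w$.

\begin{lemma}\label{key}
Let $r,s,t\in\C$ with $r+s+t=d\in\N$, and define a linear functional $L$ by
\[
L\Bigl(\sum_{i,j,k\in\N}c_{ijk}u^iv^jw^k\Bigr)
=\sum_{i+j+k=d+1}c_{ijk}(r)_i(s)_j(t)_k.
\]
If $f\equiv0$, then $L(f)=0$.
\end{lemma}

\begin{proof}
Write $f=(u+v+w)h$. Only the monomials $u^iv^jw^k$ of $h$ with $i+j+k=d$
contribute to $L(f)$, and for each of them
\[
L\bigl((u+v+w)u^iv^jw^k\bigr)
=(r)_i(s)_j(t)_k\bigl((r-i)+(s-j)+(t-k)\bigr)=0.\qedhere
\]
\end{proof}

In other words, $L$ keeps the terms of degree $d+1$ and makes the
substitution
\begin{equation}\label{rule}
\frac{u^i}{i!}\,\frac{v^j}{j!}\,\frac{w^k}{k!}\ \longmapsto\
\binom ri\binom sj\binom tk.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
a=(1-y)v+xw,\qquad b=(1-z)w+yu,\qquad c=(1-x)u+zv.
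\]
Since $x+y+z=1$, the linear forms $a+u-c$, $b+v-a$ and $c+w-b$ are equal to
$u+v+w$ times $x$, $y$ and $z$ respectively. Hence
\begin{equation}\label{cycle}
e^ue^a\equiv e^c,\qquad e^ve^b\equiv e^a,\qquad e^we^c\equiv e^b.
\end{equation}

(i) The quotient $K_1=2u/((e^u-1)(e^v+1)(e^w+1))$ is a power series.
By \eqref{refl} and \eqref{cycle},
\begin{align*}
&B(x,-u)E(z,v)-B(y,u)E(z,-w)-\frac u2E(y,-v)E(x,w)\\
&\qquad=K_1\bigl((e^w+1)e^c-(e^v+1)e^b-(e^u-1)e^a\bigr)\\
&\qquad\equiv K_1\bigl((e^b+e^c)-(e^a+e^b)-(e^c-e^a)\bigr)=0.
\end{align*}
The part of degree $n$ of the first line is
\begin{align*}
&\sum_{k=0}^n\frac{(-u)^k}{k!}\frac{v^{n-k}}{(n-k)!}B_k(x)E_{n-k}(z)
-\sum_{k=0}^n\frac{u^k}{k!}\frac{(-w)^{n-k}}{(n-k)!}B_k(y)E_{n-k}(z)\\
&\qquad-\frac u2\sum_{l=0}^{n-1}\frac{(-v)^l}{l!}
\frac{w^{n-1-l}}{(n-1-l)!}E_l(y)E_{n-1-l}(x).
\end{align*}
By Lemma~\ref{key} with $d=n-1$, the substitution \eqref{rule} sends this
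to $0$, and that is \eqref{BE}.

(ii) The quotient $K_2=uvw/((e^u-1)(e^v-1)(e^w-1))$ is also a power series,
and in the same way
\begin{align*}
&uB(y,-v)B(x,w)+vB(z,-w)B(y,u)+wB(x,-u)B(z,v)\\
&\qquad=K_2\bigl((e^u-1)e^a+(e^v-1)e^b+(e^w-1)e^c\bigr)\\
&\qquad\equiv K_2\bigl((e^c-e^a)+(e^a-e^b)+(e^b-e^c)\bigr)=0.
\end{align*}
Take $d=n$. By \eqref{rule},
\begin{align*}
L\bigl(uB(y,-v)B(x,w)\bigr)
&=L\biggl(u\sum_{k=0}^n\frac{(-v)^k}{k!}\frac{w^{n-k}}{(n-k)!}
B_k(y)B_{n-k}(x)\biggr)\\
&=r\M stxy.
\end{align*}
Permuting $(u,v,w)$, $(r,s,t)$ and $(x,y,z)$ cyclically, we see that $L$
sends the other two products to the other two terms of \eqref{BB}. So
Lemma~\ref{key} gives \eqref{BB}.
\end{proof}

\begin{remark}
Lemma~\ref{key} is an instance of Euler's theorem on homogeneous functions.
If $p$ is a form of degree $d+1$, then $L(p)$ is the value of
$p(\partial_X,\partial_Y,\partial_Z)X^rY^sZ^t$ at $(1,1,1)$. The derivatives
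of order $d$ of $X^rY^sZ^t$ are homogeneous of degree $0$, so they are
constant along the ray $X=Y=Z>0$.
\end{remark}

\begin{remark}\label{caution}
The denominator of $B(x,u)$ plays an essential role. If we replace $B_k(x)$
by $(x-1/2)^k$ and take $n=2$, $x=y=1/2$ and $z=0$, then the left-hand side
of \eqref{BB} becomes
\[
\frac s4\binom t2+\frac t4\binom s2=-\frac{rst}8.
\]
Thus \eqref{BB} does not follow from the Appell property and the reflection
formula alone, contrary to \cite[Theorem~2.1]{N}.

The example also bears on the arXiv version of \cite{CS}. There the
left-hand side $S(r,s)$ of \eqref{BB} is shown to satisfy
$S(0,s)=S(r,0)=0$ and
\[
(s+1)S(r+1,s)+(r+1)S(r,s+1)+(n-r-s-1)S(r+1,s+1)=0.
\]
(This recurrence holds term by term, by the same cancellation as in
Lemma~\ref{key}.) For $n=2$ the polynomial $rs(2-r-s)$ satisfies these
conditions too. So that approach needs a separate check on the line
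$r+s=n+1$, which the recurrence does not reach from the initial values.
\end{remark}

\section{Proof of Theorem \ref{many}}

Now we work in $\C[[u_0,\ldots,u_m]]$ modulo $u_0+\cdots+u_m$. Let $L$ keep
the terms of degree $n+1$ and replace $\prod_ju_j^{k_j}$ by
$\prod_j(r_j)_{k_j}$. As in Lemma~\ref{key}, $f\equiv0$ implies $L(f)=0$,
because $\sum_j(r_j-k_j)=0$ whenever $\sum_jk_j=n$.

\begin{proof}[Proof of Theorem \ref{many}]
Let $(q_j,\varepsilon_j)$ be $(2,-1)$ if $j\in J$ and $(u_j,1)$ otherwise.
Then
\[
P^{(j)}(x,u_j)=\frac{q_je^{xu_j}}{e^{u_j}-\varepsilon_j},
\]
and $K=\prod_{j=0}^m\bigl(q_j/(e^{u_j}-\varepsilon_j)\bigr)$ is a power
series. For $0\leq i\leq m+1$ we have
$\sigma_i=\varepsilon_0\cdots\varepsilon_{i-1}$, and we put
\[
a_i=\sum_{j=0}^mx_ju_j+\sum_{i\leq j\leq m}u_j.
\]
If $i\leq m$, then $a_{i+1}+u_i=a_i$ and, since $x_{ii}=0$,
\[
\sum_{j\ne i}x_{ij}u_j=a_{i+1}-x_i(u_0+\cdots+u_m)\equiv a_{i+1}.
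\]
Therefore
\begin{align*}
\sum_{i=0}^m\sigma_iq_i\prod_{j\ne i}P^{(j)}(x_{ij},u_j)
&\equiv K\sum_{i=0}^m\sigma_i(e^{u_i}-\varepsilon_i)e^{a_{i+1}}\\
&=K\sum_{i=0}^m\bigl(\sigma_ie^{a_i}-\sigma_{i+1}e^{a_{i+1}}\bigr)\\
&=K\bigl(e^{a_0}-(-1)^{|J|}e^{a_{m+1}}\bigr)\equiv0,
\end{align*}
as $|J|$ is even and $a_0\equiv a_{m+1}$. The functional $L$ sends the
$i$th term on the left to $\sigma_ir_iS_i(n)$ if $i\notin J$, and to
$2\sigma_iS_i(n+1)$ if $i\in J$. This yields \eqref{multi}.
\end{proof}

\end{document}
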